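\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLAIM}{Claim}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Clustered colouring of graphs excluding a dominating model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c, Esperet, Morin and Wood (2023) proved that $K_t$-minor-free graphs are $(t-1)$-colourable with monochromatic components of bounded size. For the much larger class of graphs with no dominating $K_t$-model, Gir\~ao, Norin, Tamitegama and Tan (2026) obtained $(t-1)$-colourings with monochromatic components of bounded degree. We prove that every vertex-weighted graph in this larger class is $(t-1)$-colourable with monochromatic components of bounded size, once an arbitrarily small fraction of the weight is deleted. It follows that the fractional clustered chromatic number of the class is exactly $t-1$. For graphs of bounded maximum degree we show that nothing needs to be deleted. Whether deletion can always be avoided remains open.
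\end{abstract}
\maketitle

\section{Introduction}

A colouring of the vertices of a graph has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices. A set $A$ of vertices in a graph $G$ is \emph{$c$-clustered} if every component of $G[A]$ has at most $c$ vertices. The graph $G$ is \emph{fractionally $k$-colourable with clustering $c$} if its $c$-clustered sets can be given non-negative weights, of total at most $k$, so that each vertex lies in sets of total weight at least $1$. The \emph{fractional clustered chromatic number} of a graph class is the infimum of those $k$ for which a single $c$ works for every graph in the class \cite{NSW}.

A set $T\subseteq V(G)$ is \emph{connected} if $G[T]$ is non-empty and connected. A \emph{dominating $K_t$-model} in $G$ is a sequence $(T_1,\dots,T_t)$ of disjoint connected sets such that every vertex of $T_j$ has a neighbour in $T_i$ whenever $i<j$. Changing `every vertex' to `some vertex' gives the definition of a $K_t$ minor. Illingworth and Wood \cite{IW} introduced these models and proposed the Dominating Hadwiger Conjecture, which says that graphs with no dominating $K_t$-model are properly $(t-1)$-colourable. It holds for $t\leq5$ \cite{IW,D4CT}. However, both Hadwiger's Conjecture \cite{OpenAI} and its dominating version \cite{IS} are false in general. So it is natural to ask what can be achieved with $t-1$ colours.

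For minors, much is known. Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} showed that $K_t$-minor-free graphs have $(t-1)$-colourings in which each colour class induces a subgraph of bounded degree. Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} strengthened this to bounded clustering, using the Graph Minor Structure Theorem. Norin, Scott and Wood \cite{NSW} determined the fractional clustered chromatic number of every minor-closed class.

For dominating models, Gir\~ao, Norin, Tamitegama and Tan \cite{GNTT} extended the theorem of Edwards et al. They also showed that $O(t\log^2t)$ colours suffice for a proper colouring. We know of no better bound in the literature for clustered colouring, even in the fractional setting. The difficulty is that these graphs need not have small separators, so a colour class of bounded degree cannot be broken up cheaply. For example, no graph with maximum degree at most $t-2$ has a dominating $K_t$-model.

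Our main result shows that $t-1$ colours nevertheless suffice for almost all of the graph, however its vertices are weighted.

\begin{THM}\label{main}
For every integer $t\geq2$ and real $\varepsilon\in(0,1]$ there is an integer $c$ with the following property. For every graph $G$ with no dominating $K_t$-model and every $w\colon V(G)\to\mathbb{R}_{\geq0}$, there is a set $X\subseteq V(G)$ with $w(X)\leq\varepsilon\,w(V(G))$ such that $G-X$ is $(t-1)$-colourable with clustering $c$.
\end{THM}

\begin{COR}\label{fractional}
For $t\geq2$, the class of graphs with no dominating $K_t$-model has fractional clustered chromatic number $t-1$.
\end{COR}

When the maximum degree is bounded, we can take $X=\emptyset$.

\begin{THM}\label{degree}
For all integers $t,\Delta\geq2$ there is an integer $c$ such that every graph with maximum degree at most $\Delta$ and no dominating $K_t$-model is $(t-1)$-colourable with clustering $c$.
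\end{THM}

These results fall short of the full dominating analogue of \cite{DEMW}, in which no vertex is deleted and the degree is unrestricted. We leave that as Conjecture~\ref{conj}.

Section~\ref{MainProof} proves Theorem~\ref{main} and shows that the number of colours is optimal. Section~\ref{Fractional} deduces Corollary~\ref{fractional} and gives an unweighted result in which the clustering does not depend on $t$. Section~\ref{Degree} proves Theorem~\ref{degree}.

\section{Main Proof}\label{MainProof}

Graphs are finite and simple unless stated otherwise. For $T\subseteq V(G)$, let $N(T)$ be the set of vertices outside $T$ with a neighbour in $T$. Let $\dom(G)$ be the largest $t$ such that $G$ has a dominating $K_t$-model, with $\dom(G)=0$ if $G$ has no vertices. This parameter does not increase on taking subgraphs. A connected set $T$ can be placed at the front of any dominating model in $G[N(T)]$, and so
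\begin{equation}\label{drop}
\dom(G[N(T)])\leq\dom(G)-1 .
\end{equation}
Average degree at least $2^{t-2}$ forces a dominating $K_t$-model \cite{IW}. We need only the following consequence:
\begin{equation}\label{density}
\dom(G)\leq s\quad\Longrightarrow\quad |E(G)|\leq2^s|V(G)|.
\end{equation}

Our first lemma finds one colour class. Its proof grows a connected set two vertices at a time, in the manner of Duchet and Meyniel \cite{DM}.

\begin{LEM}\label{grow}
Let $G$ be a connected graph, let $R\subseteq V(G)$, and let $c\geq1$ be an integer. Then there is a $c$-clustered set $A\subseteq V(G)\setminus(R\cup N(R))$ and a connected set $T$ such that
\[
V(G)\setminus(A\cup R\cup T)\subseteq N(T)
\quad\text{and}\quad
|T\setminus(A\cup R)|\leq\tfrac2c|A|+2|R|.
\]
\end{LEM}

\begin{proof}
Let $A$ be a maximal $c$-clustered subset of $V(G)\setminus(R\cup N(R))$, and let $U:=V(G)\setminus(A\cup R)$. If $U=\emptyset$ then take $T:=V(G)$. Now assume that $U\neq\emptyset$.

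For $S\subseteq V(G)$, let $\mu(S):=|S\cap R|+\frac1c|S\cap A|$. For $v\in U$, let $F(v)$ be the union of the vertex sets of those components of $G-U$ that contain a neighbour of $v$. By the maximality of $A$, the set $F(v)$ contains a vertex of $R$ or at least $c$ vertices of $A$. Thus $\mu(F(v))\geq1$.

Let $T$ be a maximal connected set with $N(T)\subseteq U$ and $|T\cap U|\leq2\mu(T)$. Such a set exists, since $\{v\}\cup F(v)$ has these properties for each $v\in U$. The required size bound holds.

Suppose that $U\not\subseteq T\cup N(T)$. Let $p_0p_1\dots p_\ell$ be a shortest path from $T$ to $U\setminus(T\cup N(T))$. Then $\ell\geq2$ and $p_1\in U$. The vertices $p_2,\dots,p_{\ell-1}$ are not in $U$, so they lie in $F(p_\ell)$. Since $N(T)\subseteq U$, each component of $G-U$ is contained in $T$ or disjoint from $T$. Since $p_\ell$ has no neighbour in $T$, it follows that $F(p_\ell)\cap T=\emptyset$. Let
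\[
T':=T\cup\{p_1,p_\ell\}\cup F(p_1)\cup F(p_\ell).
\]
Then $T'$ is connected, $N(T')\subseteq U$, $|T'\cap U|=|T\cap U|+2$ and $\mu(T')\geq\mu(T)+1$. This contradicts the choice of $T$.
\end{proof}

Lemma~\ref{grow} counts vertices, so it is useful only when weights are comparable. We will therefore colour heavy vertices first and then extend the colouring to lighter ones. The next lemma shows that an arbitrary precolouring can be extended at a bounded cost per precoloured vertex. It is essential that this cost does not depend on the weight ratio $M$.

The proof greedily spends vertices in order to join up their neighbours. Greedy steps of this kind appear in \cite{EKKOS,OOW}, and a rule that compares the degree of a vertex with the number of components it merges appears in \cite{GNTT}.

\begin{LEM}\label{extend}
Let $s,k\geq0$ and $c\geq1$ be integers, and let $M\geq1$ and $p\in(0,1]$ be reals. Let $G$ be a graph with $\dom(G)\leq s$, whose vertex set is the disjoint union of $B$ and $R$. Let $\Gamma$ be a set of $s$ colours, and let $\phi\colon R\to\Gamma$ use at most $k$ of them. Let $w\colon B\to[\frac1M,1]$, and define
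\[
\ell(y):=w(N(y)\cap B)\ \text{ for }y\in R,
\qquad L:=\sum_{y\in R}\ell(y).
\]
Then there is a set $X\subseteq B$ with
\[
w(X)\leq\frac{2M}{c}\,w(B)+kpL+\Bigl(\frac7p\Bigr)^k|R|
\]
and a $\Gamma$-colouring of $G[B\setminus X]$ with clustering $c$, such that no edge between $B\setminus X$ and $R$ is monochromatic.
\end{LEM}

\begin{proof}
We use induction on $s+k$. If $s=0$ then $G$ has no vertices, so assume that $s\geq1$.

First suppose that $L=0$. Then there are no edges between $B$ and $R$, and we discard $R$. Fix $i\in\Gamma$. Apply Lemma~\ref{grow} to each component of $G[B]$, with the empty set in place of $R$, to obtain sets $A$ and $T$. Give $A$ colour $i$. Put $T\setminus A$ into $X$, which costs at most $\frac2c|A|\leq\frac{2M}{c}w(A)$. By \eqref{drop}, induction applies to the rest of the component, with colours $\Gamma\setminus\{i\}$ and no precoloured vertices. The total cost is at most $\frac{2M}{c}w(B)$.

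Now suppose that $L>0$, so that $k\geq1$. Let $i$ be a colour used by $\phi$, and let $S_0:=\phi^{-1}(i)$. We build a set $S$ with $S_0\subseteq S\subseteq R$, starting from $S:=S_0$. A \emph{region} is the vertex set of a component of $G[B\cup S]$ that meets $S$. For $y\in R\setminus S$, let $m(y)$ be the number of regions that contain a neighbour of $y$. While some $y\in R\setminus S$ satisfies
\[
m(y)-1>\frac{\ell(y)\,|R|}{pL},
\]
add $y$ to $S$. Such a step reduces the number of regions by $m(y)-1$. Initially there are at most $|R|$ regions. Hence, when the process stops,
\begin{equation}\label{spent}
\sum_{y\in S\setminus S_0}\ell(y)\leq pL
\qquad\text{and}\qquad
\sum_{y\in R\setminus S}m(y)\leq|R|+\frac{|R|}{p}\leq\frac{2|R|}{p}.
\end{equation}

Consider a region $Q$. Apply Lemma~\ref{grow} to $G[Q]$ and $S\cap Q$ to obtain sets $A_Q$ and $T_Q$. Let
\[
J_Q:=T_Q\setminus(A_Q\cup S),\qquad W_Q:=Q\setminus(A_Q\cup S\cup T_Q).
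\]
Then $W_Q\subseteq B\cap N(T_Q)$. Let $R_Q$ be the set of vertices in $R\setminus S$ with a neighbour in $W_Q$. Choose one such neighbour for each vertex of $R_Q$, and let $N_Q$ be the set of chosen vertices. Let $B_Q:=W_Q\setminus N_Q$.

The set $T_Q\cup N_Q$ is connected, and $B_Q\cup R_Q\subseteq N(T_Q\cup N_Q)$. Thus $\dom(G[B_Q\cup R_Q])\leq s-1$ by \eqref{drop}. On $R_Q$ the function $\phi$ uses at most $k-1$ colours, and does not use $i$. So induction gives a set $X_Q\subseteq B_Q$ and a colouring of $B_Q\setminus X_Q$ from $\Gamma\setminus\{i\}$.

Let $B'$ be the set of vertices of $B$ in no region. On $R\setminus S$ the function $\phi$ uses at most $k-1$ colours. So induction applied to $G[B'\cup(R\setminus S)]$ gives a set $X'\subseteq B'$ and a colouring of $B'\setminus X'$ from $\Gamma$. Define
\[
X:=\bigl(N(S\setminus S_0)\cap B\bigr)\cup X'\cup\bigcup_Q(J_Q\cup N_Q\cup X_Q).
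\]
Give each $A_Q$ colour $i$, and restrict the resulting colouring to $B\setminus X$.

Every edge of $G[B]$ lies within $B'$ or within one region. In a region $Q$, colour $i$ is used only on $A_Q$. Hence the colouring has clustering $c$. Now consider an edge $vy$ with $v\in B\setminus X$ and $y\in R$. By the definition of $X$, we have $y\notin S\setminus S_0$. If $y\in S_0$, then $v$ lies in a region $Q$ and not in $A_Q$, so $v$ does not have colour $i$. If $y\in R\setminus S$, then either $v$ lies in some $A_Q$ and has colour $i\neq\phi(y)$, or $vy$ belongs to a graph to which induction was applied. In each case $vy$ is not monochromatic.

It remains to bound $w(X)$. Let $K:=(7/p)^{k-1}$. By \eqref{spent},
\[
w(N(S\setminus S_0)\cap B)\leq pL
\qquad\text{and}\qquad
\sum_Qw(N_Q)\leq\sum_Q|R_Q|\leq\frac{2|R|}{p}.
\]
By Lemma~\ref{grow},
\[
\sum_Qw(J_Q)\leq\frac{2M}{c}\sum_Qw(A_Q)+2|R|.
\]
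Each edge between $B$ and $R$ occurs in at most one application of induction, so
\[
w(X')+\sum_Qw(X_Q)\leq\frac{2M}{c}\Bigl(w(B')+\sum_Qw(B_Q)\Bigr)+(k-1)pL+K\Bigl(1+\frac2p\Bigr)|R|.
\]
The sets $B'$, $A_Q$ and $B_Q$ are pairwise disjoint subsets of $B$. Moreover, $2+\frac2p+K(1+\frac2p)\leq\frac{7K}{p}$. Adding the inequalities completes the proof.
\end{proof}

To separate the weight scales we use the shifting technique of Baker \cite{Baker}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s:=t-1$, and define
\[
p:=\frac{\varepsilon}{4s2^s},\quad
K:=\Bigl(\frac7p\Bigr)^s,\quad
\Lambda:=\frac{8(K+1)}{\varepsilon},\quad
q:=\Bigl\lceil\frac4\varepsilon\Bigr\rceil,\quad
M:=\Lambda^q,\quad
c:=\Bigl\lceil\frac{8M}{\varepsilon}\Bigr\rceil.
\]
Delete all vertices of weight $0$. For $j\in\mathbb{Z}$, let $V_j$ be the set of vertices with weight in $(\Lambda^{j-1},\Lambda^j]$. For some residue class modulo $q$, the sets $V_j$ with $j$ in that class have total weight at most $\frac\varepsilon4w(V(G))$. Delete these sets as well. What remains is divided into \emph{blocks}, each the union of $q-1$ consecutive sets $V_j$. For a block $B$ with largest index $j$, let $m_B:=\Lambda^j$. Weights in $B$ lie in $[m_B/M,m_B]$, and weights in heavier blocks exceed $\Lambda m_B$.

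Process the non-empty blocks from heaviest to lightest. On reaching $B$, let $R$ be the set of vertices coloured so far. Apply Lemma~\ref{extend} to $G[B\cup R]$ with $k=s$ and weights $w/m_B$. Delete the resulting set $X_B$, and colour $B\setminus X_B$ as in the lemma. No edge between distinct blocks is monochromatic, so the final colouring has clustering $c$.

We now bound the quantity $L$ in this application. For $x\in[0,1]$, let $B_x:=\{v\in B:w(v)>xm_B\}$, and let $e_x$ be the number of edges between $B_x$ and $R$. By \eqref{density},
\[
L=\int_0^1e_x\,dx\leq2^s\int_0^1(|B_x|+|R|)\,dx=2^s\Bigl(\frac{w(B)}{m_B}+|R|\Bigr).
\]
Since $2M/c\leq\frac\varepsilon4$ and $sp2^s=\frac\varepsilon4$, it follows that
\[
w(X_B)\leq\tfrac\varepsilon2\,w(B)+(K+1)\,m_B|R|.
\]
Fix a vertex $y$, and consider the blocks $B$ for which $y\in R$. Their values $m_B$ are distinct powers of $\Lambda$, each less than $w(y)/\Lambda$, so they sum to at most $2w(y)/\Lambda$. Hence the terms $(K+1)m_B|R|$ sum to at most $\frac\varepsilon4w(V(G))$. The total deleted weight is at most $(\frac\varepsilon4+\frac\varepsilon2+\frac\varepsilon4)\,w(V(G))$.
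\end{proof}

The lower bound comes from a standard example (see \cite{EKKOS,NSW}). For the reader's convenience we give the short argument.

\begin{LEM}\label{lower}
For all integers $s,c,n\geq1$ there is a vertex-weighted $K_{s+1}$-minor-free graph of total weight $s$ in which every $c$-clustered set has weight at most $1+cs/n$.
\end{LEM}

\begin{proof}
Take the complete $n$-ary tree with $s$ levels, and join each vertex to all its ancestors. This graph has treewidth at most $s-1$, and so has no $K_{s+1}$ minor. Let $P$ be a uniformly random root-to-leaf path, and let $w(v)$ be the probability that $v\in P$. The total weight is $s$.

Let $A$ be $c$-clustered. All but at most one vertex of $A\cap P$ has a proper descendant in $A\cap P$. A vertex $v\in A$ has fewer than $c$ proper descendants in $A$. Given that $v\in P$, each of them lies on $P$ with probability at most $1/n$. Taking expectations, $w(A)\leq1+c\,w(A)/n\leq1+cs/n$.
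\end{proof}

Taking $s=t-1$ and $n$ large shows that Theorem~\ref{main} fails with $t-2$ colours whenever $\varepsilon<\frac1{t-1}$.

\section{Fractional Colourings}\label{Fractional}

\begin{proof}[Proof of Corollary~\ref{fractional}]
Let $\varepsilon\in(0,1)$, and take $c$ from Theorem~\ref{main}. Let $G$ be a graph with no dominating $K_t$-model. By Theorem~\ref{main} and the minimax theorem, there is a random set $X\subseteq V(G)$ that contains each vertex with probability at most $\varepsilon$, such that $G-X$ is always $(t-1)$-colourable with clustering $c$. For each outcome, give every colour class the probability of that outcome divided by $1-\varepsilon$. This is a fractional $\frac{t-1}{1-\varepsilon}$-colouring with clustering $c$.

Conversely, a fractional $k$-colouring with clustering $c$ of the graph in Lemma~\ref{lower} requires $k(1+cs/n)\geq s$. Take $s=t-1$ and let $n\to\infty$.
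\end{proof}

Morin conjectured that $K_t$-minor-free graphs are $(t-1)$-colourable with clustering bounded by an absolute constant (see \cite[Conjecture C]{Wood}). Lemma~\ref{extend} with $R=\emptyset$ and $M=1$ gives an approximate form of this statement for dominating models.

\begin{COR}
For all integers $t\geq2$ and $c\geq1$, every $n$-vertex graph with no dominating $K_t$-model is $(t-1)$-colourable with clustering $c$ after deleting at most $2n/c$ vertices.
\end{COR}

\section{Graphs of Bounded Degree}\label{Degree}

The vertices of $T\setminus A$ in Lemma~\ref{grow} are few, but they may be concentrated in one part of the graph. This section shows that in a graph of bounded degree they can be spread out. They can then be absorbed into another colour class.

\subsection{Two Tools}

The first tool follows from the theorem of Aharoni and Berger \cite{AB} on the intersection of a matroid and a simplicial complex, together with the standard bound on the connectivity of an independence complex in terms of total domination (see \cite{AB,Meshulam}). We state it for graphic matroids.

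\begin{THM}[\cite{AB}]\label{transversal}
Let $\Omega$ be a connected multigraph, and let $F$ be a graph with vertex set $E(\Omega)$. Suppose that the following holds for all $D\subseteq S\subseteq E(\Omega)$: if every element of $S$ has an $F$-neighbour in $D$, and $\Omega-S$ has $q+1$ components, then $|D|\geq2q$. Then $\Omega$ has a spanning tree whose edge set is independent in $F$.
\end{THM}

The second tool handles small edge-cuts. It is a simple form of decomposition into well-linked sets; compare \cite{Korhonen}. Let $\partial(P)$ be the number of edges with exactly one end in $P$.

\begin{LEM}\label{parts}
Let $G$ be a connected graph with maximum degree at most $k$, and let $\emptyset\neq T_0\subseteq V(G)$. Then $V(G)\setminus T_0$ has a partition into parts $P$ with $\partial(P)\leq k$, such that every set $H\subseteq V(G)\setminus T_0$ with $\partial(H)\leq k$ meets at most $k+2^k$ parts.
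\end{LEM}

\begin{proof}
Call a non-empty set $P\subseteq V(G)\setminus T_0$ \emph{solid} if it has no partition into non-empty sets $P_1,P_2$ with $\partial(P_1),\partial(P_2)<\partial(P)$. Singletons are solid. Since $G$ is connected, every solid set is connected. By induction on $j$, every $P\subseteq V(G)\setminus T_0$ with $\partial(P)\leq j$ can be partitioned into at most $2^j$ solid sets, each with $\partial\leq j$.

Partition $V(G)\setminus T_0$ into as few solid sets with $\partial\leq k$ as possible. By minimality, any union of parts with $\partial\leq k$ consists of at most $2^k$ parts.

Let $H$ be as in the statement. Call a part \emph{split} if it meets both $H$ and its complement. Each split part contains an edge leaving $H$, so there are at most $k$ of them. For a split part $P$, we have $\partial(P\cap H)\geq\partial(P)$ or $\partial(P\setminus H)\geq\partial(P)$. Both $\partial(H\cup P)+\partial(H\cap P)$ and $\partial(H\setminus P)+\partial(P\setminus H)$ are at most $\partial(H)+\partial(P)$. So we can add $P$ to $H$, or remove $P$ from $H$, without increasing $\partial(H)$. Doing this for each split part in turn gives a union of parts with $\partial\leq k$. This union includes every part originally contained in $H$, so there are at most $2^k$ such parts.
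\end{proof}

\subsection{Scattered Connecting Sets}

Fix integers $\Delta\geq2$ and $r\geq1$. In a graph of maximum degree at most $\Delta$, a ball of radius $j$ has at most $\Delta^{j+1}$ vertices. Define
\begin{gather*}
k:=4\Delta^{r+2},\qquad z:=k\Delta^{3r+1},\qquad \lambda:=3r(z+1)+1,\\
b_0:=2z\Delta^{2r+1},\qquad b:=2zb_0,\qquad a:=z\lambda+\Delta(k+2^k)z.
\end{gather*}
Given $Y\subseteq V(G)$, a \emph{step} is a path of length at most $r$ whose ends are in $Y$ and whose other vertices are not. The \emph{chains} of $Y$ are the classes of the equivalence relation on $Y$ generated by steps. Any two vertices of $Y$ at distance at most $r$ are in the same chain.

\begin{LEM}\label{scatter}
Let $G$ be a connected graph with maximum degree at most $\Delta$, and let $Z\subseteq V(G)$ with $1\leq|Z|\leq z$. Then there are disjoint sets $A,Y\subseteq V(G)$ such that:
\begin{enumerate}[(i)]
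\item $A$ is $a$-clustered;
\item $Z\subseteq Y$, and $Z$ lies in one component of $G[A\cup Y]$;
\item each component of $G-(A\cup Y)$ lies in $N(T)$ for some connected set $T\subseteq A\cup Y$;
\item every chain of $Y$ has at most $b$ vertices, and at most $b_0$ if it meets $Z$.
\end{enumerate}
\end{LEM}

\begin{proof}
We use induction on $|V(G)|$. First we connect $Z$ by shortest paths, as in \cite{HW}. Fix $v_0\in Z$, choose a shortest path from $v_0$ to each vertex of $Z$, and let $T_0$ be the set of vertices on these paths. Then $T_0$ has at most $z$ vertices at each distance from $v_0$. Let $Y_0$ consist of $Z$ and those vertices of $T_0$ whose distance from $v_0$ is divisible by $\lambda$. Then $T_0\setminus Y_0$ is $z\lambda$-clustered. Moreover:
\begin{itemize}
\item[$(*)$] the graph on $Y_0$ that joins vertices at distance at most $3r$ has components with at most $2z$ vertices.
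\end{itemize}
Indeed, since $3r(z+1)<\lambda$, all vertices outside $Z$ in such a component have the same distance from $v_0$.

Partition $V(G)\setminus T_0$ by Lemma~\ref{parts}. The \emph{depth} of a vertex in a part $P$ is its distance from $V(G)\setminus P$. Since $\partial(P)\leq k$, at most $z$ vertices of $P$ have depth at most $3r+1$. Let $Z_P$ be the set of vertices of $P$ with depth exactly $3r+1$. A vertex is \emph{deep} if it has depth at least $3r+1$. All other vertices, including those of $T_0$, are \emph{shallow}.

Let $C$ be a component of the subgraph induced by the deep vertices. It lies in a single part $P$. The set $Z_C:=V(C)\cap Z_P$ is non-empty, and contains every vertex of $C$ with a neighbour outside $C$. Apply induction to $C$ and $Z_C$ to obtain sets $A_C$ and $Y_C$.

Extend $T_0\setminus Y_0$ to a maximal $a$-clustered set $A_0$ of shallow vertices outside $Y_0$. Let $U$ be the set of shallow vertices outside $A_0\cup Y_0$. Call a component of $G[A_0]$ \emph{large} if it has more than $(k+2^k)z$ vertices. By maximality, each $u\in U$ has neighbours in components of $G[A_0]$ of total size at least $a$. Since $u$ has degree at most $\Delta$, one of these components is large.

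\begin{CLAIM}\label{connect}
There is a set $Y_1\subseteq U$ such that $T_0$ and all large components of $G[A_0]$ lie in one component of $G-(U\setminus Y_1)$. Moreover, $Y_1$ is a union of sets of size at most $2$ that are pairwise at distance greater than $r$.
\end{CLAIM}

\begin{proof}
A \emph{node} is a component of $G-U$ that contains $T_0$ or a large component of $G[A_0]$. For each $u\in U$, choose a node $f(u)$ containing a neighbour of $u$. Define a multigraph $\Omega$ on the nodes as follows. For each $J\subseteq U$ with $1\leq|J|\leq2$, and each pair of distinct nodes in the same component of $G-(U\setminus J)$, add an edge between these nodes with \emph{label} $J$. Let two distinct edges of $\Omega$ be adjacent in $F$ if their labels are at distance at most $r$ in $G$.

Consider a path in $G$ between distinct nodes $N$ and $N'$. Let $u_1,\dots,u_m$ be its vertices in $U$, in order. In the sequence $N,f(u_1),\dots,f(u_m),N'$, consecutive terms are equal or are joined by an edge of $\Omega$ whose label lies on the path. In particular, $\Omega$ is connected.

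Let $D$, $S$ and $q$ be as in Theorem~\ref{transversal}. Let $W$ be the set of vertices of $U$ within distance $r$ of the label of some edge in $D$. Then $|W|\leq2\Delta^{r+1}|D|$, and the label of every edge in $S$ meets $W$. By the previous paragraph, nodes in different components of $\Omega-S$ lie in different components of $G-W$.

It follows that $G-W$ has at least $q$ components that avoid $T_0$ and contain a large component of $G[A_0]$. Each of them has more than $(k+2^k)z$ shallow vertices, and therefore meets more than $k+2^k$ parts. By Lemma~\ref{parts}, each sends more than $k$ edges to $W$. Hence
\[
qk\leq\Delta|W|\leq2\Delta^{r+2}|D|,
\]
which gives $|D|\geq2q$. So Theorem~\ref{transversal} provides a spanning tree of $\Omega$ whose edge set is independent in $F$. Let $Y_1$ be the union of its labels.
\end{proof}

Define $A:=A_0\cup\bigcup_CA_C$ and $Y:=Y_0\cup Y_1\cup\bigcup_CY_C$. Since $Z_C\subseteq Y_C$, no vertex of $A_C$ has a neighbour outside $C$. This proves (i).

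Consider a path in $G-(U\setminus Y_1)$ with shallow ends. Each maximal subpath inside some $C$ has both ends in $Z_C$, and so can be replaced by a path in $G[A_C\cup Y_C]$. By Claim~\ref{connect}, some connected set $T\subseteq A\cup Y$ therefore contains $T_0$ and all large components of $G[A_0]$. This proves (ii). Each component of $G-(A\cup Y)$ lies either in $U\setminus Y_1\subseteq N(T)$, or in some $C$, where induction applies. This proves (iii).

It remains to prove (iv). Call $Y_0$ and the sets $Z_P$ the \emph{anchors}. By the definition of depth, distinct anchors are at distance greater than $3r$. A step with an end in $Y_C\setminus Z_C$ stays inside $C$. By Claim~\ref{connect}, a sequence of steps between vertices of $Y_1$ visits at most two vertices of $Y_1$. Hence two anchor vertices that are joined by steps through $Y_1$ only are at distance at most $3r$. It follows that every chain meets at most one anchor. If it meets one, then each of its vertices in $Y_1$ is within distance $2r$ of one of its vertices in that anchor.

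A chain that meets $Y_0$ contains no deep vertex, and by $(*)$ it contains at most $2z$ vertices of $Y_0$. So it has at most $2z\Delta^{2r+1}=b_0$ vertices. This covers every chain that meets $Z$.

Now consider a chain that meets $Z_P$. Its deep vertices are covered by at most $z$ chains of the sets $Y_C$, each taken within its own graph $C$ and meeting $Z_C$. So it has at most $zb_0+z\Delta^{2r+1}\leq b$ vertices.

Finally, a chain that meets no anchor is either a set of at most two vertices of $Y_1$, or a chain of some $Y_C$ within $C$. In both cases it has at most $b$ vertices.
\end{proof}

\subsection{Colouring}

We now show that a graph of bounded degree needs at most one more colour than the neighbourhoods of its connected sets.

\begin{THM}\label{local}
For all integers $\Delta\geq2$ and $c'\geq1$ there is an integer $c$ with the following property. Let $s\geq1$, and let $G$ be a graph with maximum degree at most $\Delta$. If $G[N(T)]$ is $s$-colourable with clustering $c'$ for every connected set $T$, then $G$ is $(s+1)$-colourable with clustering $c$.
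\end{THM}

\begin{proof}
We may assume that $G$ is connected. Apply Lemma~\ref{scatter} with $r:=c'+1$ and with $Z$ a single vertex. By (iii), the graph $G-(A\cup Y)$ has a colouring with colours $1,\dots,s$ and clustering $c'$. Give $A$ colour $s+1$, and give $Y$ colour $1$.

Two vertices of $Y$ with neighbours in the same monochromatic component of $G-(A\cup Y)$ are at distance at most $r$. So each monochromatic component of $G$ meets at most one chain of $Y$. If it meets one, then it has at most $b(1+\Delta c')$ vertices. Thus $c:=\max\{a,\,b(1+\Delta c')\}$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
A graph with no dominating $K_2$-model has no edges, so the result holds for $t=2$. The general case follows by induction on $t$, using \eqref{drop} and Theorem~\ref{local}.
\end{proof}

We do not know whether $t-1$ colours are needed in Theorem~\ref{degree}, since the graphs in Lemma~\ref{lower} have unbounded degree. A linear number of colours is needed, by the following example from \cite{ADOV}. The line graph of a $2k$-regular graph has maximum degree $4k-2$, and so has no dominating $K_{4k}$-model. Every $k$-colouring of the edges of a $2k$-regular graph contains a monochromatic cycle. So if the girth exceeds $c$, then the line graph is not $k$-colourable with clustering $c$.

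The following statement would imply both Theorem~\ref{main} and Theorem~\ref{degree}, as well as the $(t-1)$-colouring theorems of \cite{DEMW,GNTT}.

\begin{CON}\label{conj}
For every integer $t\geq2$ there is an integer $c$ such that every graph with no dominating $K_t$-model is $(t-1)$-colourable with clustering $c$.
\end{CON}

Our method does not reach this conjecture, because a vertex of $Y$ with large degree may have many neighbours of every colour.

\end{document}
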